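\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\uap}{u_{\mathrm{app}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[NLS approximation for quasilinear hyperbolic systems]{Justification of the Nonlinear Schr\"odinger approximation for general quasilinear hyperbolic systems}
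\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetrizable hyperbolic systems with quasilinear quadratic terms in any space dimension. We prove that wave packets of amplitude $\eps$ follow the Nonlinear Schr\"odinger (NLS) equation, or a Davey--Stewartson system if a subsonic mean flow is present, for times of order $\eps^{-2}$. If the characteristic speeds have constant multiplicities, the non-resonance conditions of the semilinear theory suffice. A counterexample shows that they do not ensure stability in general. For spatially localized packets we allow arbitrary multiplicities and quadratic resonances, including unstable ones, under conditions on the group velocities. As applications, we justify the envelope equations for laser pulses in the three-dimensional Euler--Maxwell system and for Maxwell's equations in a quadratic medium.
\end{abstract}
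\maketitle

\section{Introduction and Result}

The NLS equation is regarded as the universal envelope equation for small wave packets in dispersive media. For semilinear hyperbolic systems this is a theorem. For systems with quasilinear quadratic terms, D\"ull \cite{D17} obtained the first error estimates in Sobolev spaces, for the equation
\begin{equation}\label{KG}
\partial_t^2u=\partial_x^2u-u+\partial_x^2(u^2),
\end{equation}
and pointed out that the general problem had been open for decades. In this paper we address the general problem. We study
\begin{equation}\label{sys}
\partial_tu+\sum_{j=1}^dG_j(u)\partial_ju+Eu=F(u),\qquad x\in\R^d,\quad u(t,x)\in\R^N.
\end{equation}
Here $E$ is a skew-symmetric matrix, $G_j$ and $F$ are smooth near $u=0$, and $F(u)=\OO(|u|^2)$. We assume that there is a smooth symmetric matrix $S(u)$ with $S(0)=I$ for which all $S(u)G_j(u)$ are symmetric. With
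\[
G(u,\xi)=\sum_j\xi_jG_j(u),\qquad G(\xi)=G(0,\xi),\qquad H(\xi)=G(\xi)-iE,\qquad D=-i\nabla_x,
\]
the matrix $H(\xi)$ is Hermitian and \eqref{sys} reads $\partial_tu+iH(D)u=\NN(u)$, where $\NN$ is at least quadratic.

To include conditions like $\dv\mathsf B=0$, we allow a constraint $\mathsf C(D)u=0$. Here $\mathsf C(D)$ is a real differential operator with constant coefficients, possibly zero. Let $\Pi(\xi)$ be the orthogonal projection onto $V(\xi)=\ker\mathsf C(\xi)$. We always assume that $\Pi(r\eta)$, for $r>0$ and $|\eta|=1$, is smooth in $(r,\eta)$ up to $r=0$. We also assume that the constraint is propagated: $H(\xi)V(\xi)\subset V(\xi)$, and $\mathsf C(D)\NN(u)=0$ whenever $u\in H^\infty$ is small in $L^\infty$ and $\mathsf C(D)u=0$. For $\zeta=(\tau,\xi)$ we set
\[
\KK(\zeta)=\{w\in V(\xi):H(\xi)w=\tau w\},\qquad \Char=\{\zeta:\KK(\zeta)\ne\{0\}\}.
\]
The set $\Char$ is closed. Let $\pi$ be the orthogonal projection onto $\KK(0)$. We fix a carrier wave $\beta=(\omega_0,k_0)\in\Char$ with $k_0\neq0$ and make two assumptions, which are used already in the formal derivation.

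\begin{itemize}
\item[(A1)] $\omega_0=\omega(k_0)$, where $\omega(\xi)$ is an eigenvalue of $H(\xi)|_{V(\xi)}$ of constant multiplicity near $k_0$. Moreover, $n\beta\notin\Char$ for all integers $n\ge2$, and $\det(\omega_0-G(k_0))\ne0$. The group velocity is $c=\nabla\omega(k_0)$.
\item[(A2)] The mean flow obeys conservation laws and is subsonic: $\pi\NN(u)=\sum_j\partial_jF_j(u)$ with smooth $F_j(u)=\OO(|u|^2)$, and all eigenvalues $\lambda$ of $H(\xi)|_{V(\xi)}$ satisfy $|\lambda-c\cdot\xi|\gtrsim|\xi|$ for small $\xi$.
\end{itemize}
Assumption (A2) holds automatically if $\KK(0)=\{0\}$. The ansatz $u\approx\eps\Psi_{NLS}$, with
\[
\Psi_{NLS}=A(X,T)e^{i\theta}+\cc,\qquad \theta=k_0\cdot x-\omega_0t,\quad X=\eps(x-ct),\quad T=\eps^2t
\]
and $A(X,T)\in\KK(\beta)$, leads to the envelope equation
\begin{equation}\label{NLS}
\partial_TA=\frac i2\sum_{j,l}\partial_j\partial_l\omega(k_0)\,\partial_{X_j}\partial_{X_l}A+\Gamma(A,\Phi(A)).
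\end{equation}
The cubic term $\Gamma(A,\Phi(A))$ is computed in Section \ref{sec:appr}. If $d=1$ or $\KK(0)=\{0\}$, then \eqref{NLS} is the cubic NLS equation, vector-valued if $\omega$ is a multiple eigenvalue. Otherwise it is of Davey--Stewartson type. We call a solution $A\in C([0,T_0],H^\infty)$ \emph{localized} if $A(\cdot,0)$ is a Schwartz function. In that case
\[
[A]:=\sup_{X,\,T}\,(1+|X|^2)|A(X,T)|<\infty .
\]

A \emph{resonance} is a maximal string of points $\zeta_n=(\tau_n,\xi_n)=\zeta_0+n\beta\in\Char$, $0\le n\le r$, with $r\ge1$ and $\zeta_0\notin\mathbb Z\beta$. All such strings are finite, because $\det(\tau-H(\xi))$ is a nonzero polynomial on every line parallel to $\beta$. For $\nu\in\R^d$ let
\[
q_\nu(w)=\langle(G(\nu)-c\cdot\nu)w,w\rangle .
\]
If $w$ is an eigenvector on a branch $\tau=\lambda(\xi)$ of constant multiplicity, then $q_\nu(w)=\nu\cdot(\nabla\lambda-c)|w|^2$. Thus $q_\nu$ measures velocities relative to the packet. The packet couples neighboring members of a resonance through
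\[
b_\pm(a,\xi)w=F''(0)(a,w)-iG'(a,\xi)w\mp iG'(w,k_0)a,
\]
where $G'(a,\xi)=\partial_uG(0,\xi)a$ is extended complex linearly in $a$. We call a resonance
\begin{itemize}
\item \emph{transversal} if there is a $\nu$ such that $q_\nu$ is definite on each $\KK(\zeta_n)$;
\item \emph{escaping} if there is a $\nu$ such that $q_\nu$ is positive definite on each $\KK(\zeta_n)$;
\item \emph{stable} if there are $\mu_0,\dots,\mu_r>0$ such that
\begin{equation}\label{stable}
\mu_{n+1}\langle b_+(a,\xi_n)w,w'\rangle+\mu_n\langle w,b_-(\bar a,\xi_{n+1})w'\rangle=0
\end{equation}
for all $n<r$, $a\in\KK(\beta)$, $w\in\KK(\zeta_n)$ and $w'\in\KK(\zeta_{n+1})$.
\end{itemize}
On branches of constant multiplicity, transversal means that no member has group velocity $c$. Escaping means that $c$ is not in the convex hull of the group velocities of the members. At infinite frequency we use the following condition.
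\begin{itemize}
\item[(A3)] For every $\xi\ne0$ and every eigenspace of $G(\xi)$ there is a $\nu$ such that $q_\nu$ is positive definite on this eigenspace.
\end{itemize}
This only restricts $\ker(G(\xi)-c\cdot\xi)$, since $\nu=\pm\xi$ works on the other eigenspaces. For $d=1$ it says that $c$ is not a characteristic speed.

Let $\sigma=1$ if $\KK(0)=\{0\}$ or $d\ge3$, and $\sigma=1/2$ otherwise. Our main result is

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $A\in C([0,T_0],H^\infty)$ solve \eqref{NLS}. Suppose that one of the following conditions holds.
\begin{itemize}
\item[{\bf a)}] The eigenvalues of $G(u,\xi)$ have constant multiplicities for small $u$ and $\xi\ne0$, there are no resonances, and
\begin{equation}\label{nrinf}
\liminf_{|\xi|\to\infty}\,\dist\big(\spec H(\xi+k_0),\,\omega_0+\spec H(\xi)\big)>0 .
\end{equation}
\item[{\bf b)}] {\rm(A3)} holds, $A$ is localized, and every resonance is either escaping, or transversal and stable.
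\item[{\bf c)}] {\rm(A3)} holds, every resonance is transversal, and $A$ is localized with $[A]<\delta_0$. Here $\delta_0>0$ depends only on the system and on $\beta$.
\end{itemize}
Then for all integers $s\ge s_0(d)$ and $m\ge3$ there exist $C,\eps_0>0$ and, for $\eps\in(0,\eps_0)$, approximations $\uap$ with $\mathsf C(D)\uap=0$ and the following property. For all $u_0\in H^s$ with
\[
\mathsf C(D)u_0=0,\qquad\|u_0-\uap(0)\|_{H^s}\le\eps^{m+3},
\]
the solution of \eqref{sys} with $u(0)=u_0$ exists in $C([0,T_0/\eps^2],H^s)$. On this interval it satisfies $\|u-\uap\|_{H^s}\le C\eps^m$ and
\begin{equation}\label{est}
\|u-\eps\Psi_{NLS}\|_{L^\infty}+\eps^{d/2}\|u-\eps\Psi_{NLS}\|_{H^s}\le C\eps^{1+\sigma}.
\end{equation}
\end{theorem}

The packet itself has size $\eps$ in the norm of \eqref{est}. No Hamiltonian structure or null condition is assumed. In b) and c), nothing is assumed on multiplicities or on resonances at infinity.

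The semilinear theory rests on the non-resonance condition
\begin{equation}\label{kal}
\inf_{\xi}\,\dist\big(\spec H(\xi+k_0),\,\omega_0+\spec H(\xi)\big)>0 .
\end{equation}
By part a), this condition and (A1) suffice for every strictly hyperbolic system \eqref{sys}, whatever its quadratic terms are. Part a) also applies to \eqref{KG}, written for $(u,p,\partial_tu)$ with the constraint $p=\partial_xu$. It is natural to expect that \eqref{kal} suffices for all symmetric hyperbolic systems. This is false.

\begin{theorem}\label{counter}
There is a system \eqref{sys} with $d=1$, $S=I$ and no constraint, and a carrier wave satisfying {\rm(A1)}, {\rm(A2)} and \eqref{kal}, with $\omega$ simple and $\omega''(k_0)\ne0$, such that the following holds. Let $A$ be any localized solution of \eqref{NLS} with $A(0,0)\ne0$, and let $s,m\in\mathbb N$. For small $\eps$ there are a solution $u$ satisfying \eqref{est} on $[0,T_0/\eps^2]$ and a second solution $\tilde u$ with
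\[
\|\tilde u(0)-u(0)\|_{H^s}\le\eps^m,\qquad\|\tilde u(t_\eps)\|_{L^\infty}\ge1\quad\text{for some }t_\eps\lesssim\eps^{-1}|\log\eps| .
\]
\end{theorem}

Hence neither the multiplicity assumption in a) nor (A3) in b) and c) can be omitted.

We give two applications in $\R^3$. The Euler--Maxwell system for electrons is
\begin{equation}\label{EM}
\begin{aligned}
&\partial_t\mathsf n+\dv((1+\mathsf n)\mathsf v)=0,&&\partial_t\mathsf v+\mathsf v\cdot\nabla\mathsf v+\nabla h(\mathsf n)=-\mathsf E-\mathsf v\times\mathsf B,\\
&\partial_t\mathsf E-\curl\mathsf B=(1+\mathsf n)\mathsf v,&&\partial_t\mathsf B+\curl\mathsf E=0,
\end{aligned}
\end{equation}
with $h'(0)=c_s^2\in(0,1)$ and the usual constraints $\dv\mathsf E=-\mathsf n$, $\mathsf B=\curl\mathsf v$. A laser pulse has $\omega_0=\sqrt{1+|k_0|^2}$ and $c=k_0/\omega_0$.

\begin{corollary}\label{corEM}
Let $|c|>c_s$. If $\omega_0<2$ or $(1-7c_s)\omega_0>2$, the conclusion of Theorem \ref{main} holds for \eqref{EM} and every localized solution $A$ of the NLS equation. For the remaining values of $\omega_0$ it holds if in addition $[A]<\delta_0$.
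\end{corollary}

The second range contains the resonances of the Raman instability. For small $c_s$, the remaining values form a narrow window next to $\omega_0=2$, the quarter-critical density.

The Maxwell--Lorentz system with an instantaneous nonlinear response is
\begin{equation}\label{ML}
\partial_t\mathsf D=\curl\mathsf B,\quad\partial_t\mathsf B=-\curl\mathsf E,\quad\partial_t^2\mathsf P+\mathsf P=\alpha\mathsf E,\quad\mathsf E=\nabla\mathcal W(\mathsf D-\mathsf P),
\end{equation}
with $\alpha>0$, $\dv\mathsf D=\dv\mathsf B=0$, and any smooth $\mathcal W(y)=\frac12|y|^2+\OO(|y|^3)$.

\begin{corollary}\label{corML}
Let $\beta$ lie on the lowest positive branch of \eqref{ML}, with $|k_0|$ outside a discrete subset of $(0,\infty)$. Then the conclusion of Theorem \ref{main} holds for all localized solutions of the Davey--Stewartson system \eqref{NLS} with $[A]<\delta_0$.
\end{corollary}

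As in \cite{D17}, our initial data are prepared. We assume more regularity of $A$ than is needed there. We do not treat supersonic mean flows, non-transversal resonances, or large envelopes in the presence of resonances which are neither stable nor escaping.

\medskip
We now recall earlier work. Without quadratic terms, Gronwall's inequality suffices \cite{KSM92}. Kalyakin \cite{Ka88} treated general one-dimensional systems by normal-form transforms, but excluded quasilinear quadratic terms. Semilinear quadratic systems in several dimensions were handled under non-resonance or transparency conditions in \cite{JMR00,Co02,LMS25}. Stable resonances were introduced by Schneider \cite{S05}. Unstable ones can destroy the approximation \cite{S05,SSZ15,LT15}, and analytic data were used in \cite{DHSZ16} to get around them.

The modified energy method of \cite{HITW15,D17} has been applied to further one-dimensional equations \cite{CW17,DH18}, to a class of one-dimensional dispersive systems \cite{H20}, to the ion Euler--Poisson system \cite{LP19}, and to two-dimensional water waves \cite{D21}. In several dimensions, Totz \cite{To15} treated deep water waves, and Texier \cite{Te07} derived the Zakharov system from the Euler--Maxwell equations in a different regime. All these proofs use the particular structure of the nonlinearity. To our knowledge, no result for the general system \eqref{sys} was available, even for $d=1$.

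Our method is as follows. Instead of transforming the error $R$, we estimate $W=e^{-\gamma\eps^2t}R$ in $L^2$ of space-time, in the manner of \cite{Kr70}, and localize it in the space-time frequency $\zeta$. The terms of order $\eps$ in the error equation shift $\zeta$ by $\pm\beta$, and away from $\Char$ the function $W$ gains a factor $\eps$ by ellipticity. Therefore, a cutoff which is invariant under these shifts near $\Char$ commutes with the error equation up to $\OO(\eps^2)$. Such cutoffs exist also at infinite frequency, where they lose no derivatives. The remaining terms of order $\eps$ live inside the packet. We absorb them with a bounded weight which decreases along the waves crossing the packet.

Weights of this kind go back to \cite{Do94,Al01}. That different group velocities weaken a resonance is the principle of space-time resonances \cite{GMS09,GM14}, and it is a known heuristic for the NLS approximation, cf.\ \cite{SU17}. In case a), we replace the weight by a modified energy.

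\medskip
In Section \ref{sec:appr} we construct $\uap$, and in Section \ref{sec:err} we prove Theorem \ref{main}. Section \ref{sec:counter} contains the proof of Theorem \ref{counter}, and Section \ref{sec:appl} the proofs of the corollaries.

\medskip
{\bf Notation}. Scalar products are linear in the first argument, and $\|\cdot\|$ is the norm of $L^2(\R^{1+d})$. We write $\bD=(i\partial_t,D)$, so that $p(\bD)e^{i\theta}=e^{i\theta}p(\bD+\beta)$. The usual symbol classes are denoted by $S^k$. We use the local theory of symmetrizable hyperbolic systems, Moser's inequalities and the pseudodifferential calculus, see \cite{Ta91}. We also use the Calder\'on--Coifman--Meyer estimate \cite{CM78}: for a Fourier multiplier $p\in S^1(\R^{1+d})$ and a Lipschitz function $a$,
\begin{equation}\label{CM}
\|[p(\bD),a]W\|\lesssim\|\nabla_{t,x}a\|_{L^\infty}\|W\| .
\end{equation}
It implies the same bound for $[p(\bD),a]\partial_jW$ if $p\in S^0$.

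\section{The Derivation of the NLS Approximation}\label{sec:appr}

Let $\XX=C^\infty([0,T_0],H^\infty(\R^d))$. A \emph{profile} is a real trigonometric polynomial $U=\sum_n[U]_ne^{in\theta}$ with coefficients $[U]_n(X,T)$ in $\XX$. On profiles, $\partial_j$ acts as $k_{0,j}\partial_\theta+\eps\partial_{X_j}$. The operator $\partial_t+iH(D)$ acts on the $n$-th coefficient as
\[
\eps^2\partial_T+ih_n(\eps D_X),\qquad h_n(\eta)=H(nk_0+\eta)-n\omega_0-c\cdot\eta .
\]
It suffices to consider $n\ge0$, and only finitely many $n$ will occur.

For $\xi$ near $k_0$, let $P(\xi)$ be the orthogonal projection onto $\KK(\omega(\xi),\xi)$. Let $J(\eta)$ be a smooth family of isometries from $\KK(\beta)$ onto the range of $P(k_0+\eta)$, with $J(0)=I$. We set
\[
\Omega(\eta)=\omega(k_0+\eta)-\omega_0-c\cdot\eta,
\]
and denote the quadratic Taylor term of $\Omega$ by $\Omega_2$. Let $\Pi_n(\eta)=\Pi(nk_0+\eta)$ for $n\ne1$, let $\Pi_1(\eta)=(\Pi-P)(k_0+\eta)$, and let $\GG_n=(ih_n)^{-1}\Pi_n$, where the inverse is taken on the range of $\Pi_n$. In this section $J,\Omega,\Pi_n,\GG_n$ are set to zero for $|\eta|>\eta_0$, with $\eta_0$ small and fixed.

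By (A1), $\GG_n$ is smooth on $|\eta|\le\eta_0$ for $n\ge1$. By (A2), $|\GG_0(\eta)|\lesssim|\eta|^{-1}$. If $\KK(0)=\{0\}$, then $\GG_0$ is bounded.

\begin{lemma}\label{polar}
The symbols $\GG_0(\eta)(1-\pi)$ and $i\eta_j\GG_0(\eta)$ are smooth in polar coordinates up to $|\eta|=0$.
\end{lemma}

\begin{proof}
For small $\eta$, the eigenvalues of $H(\eta)$ are either $\OO(|\eta|)$ or bounded away from zero. The spectral projection $P_s(\eta)$ of the first group is smooth and commutes with $\Pi(\eta)$. On its complement, $h_0$ has a smooth inverse. A unit vector $e$ in the range of $P_s\Pi$ satisfies $|Ee|+|\mathsf C(0)e|\lesssim|\eta|$, and hence
\begin{equation}\label{small}
|(1-\pi)e|\lesssim|\eta| .
\end{equation}
Thus $|\eta|^{-1}P_s\Pi(1-\pi)$ and $|\eta|^{-1}h_0P_s\Pi$ are smooth in polar coordinates. By (A2), the latter is uniformly invertible on the range of $P_s\Pi$.
\end{proof}

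Let $p_0$ and $p_j$ be the radial limits of these symbols at $\eta=0$, extended homogeneously of degree zero. Let $Q_2$ and $Q_3$ be the symmetric quadratic and cubic Taylor terms of $\NN$, with $\partial_j$ replaced by $k_{0,j}\partial_\theta$. For $\Psi_a=ae^{i\theta}+\cc$ we define
\begin{align*}
\Phi(a)&=\big(\GG_2(0)[Q_2(\Psi_a,\Psi_a)]_2\,e^{2i\theta}+\cc\big)\\
&\quad+p_0(D_X)[Q_2(\Psi_a,\Psi_a)]_0+\sum_{j=1}^dp_j(D_X)F_j''(0)(a,\bar a),\\
\Gamma(a,U)&=P(k_0)\big[2Q_2(\Psi_a,U)+Q_3(\Psi_a,\Psi_a,\Psi_a)\big]_1 .
\end{align*}
This completes the definition of \eqref{NLS}.

\begin{remark}{\rm
If $d=1$, the symbols in Lemma \ref{polar} are bounded rational functions, so $p_0$ and $p_1$ are constant. If $\KK(0)=\{0\}$, the mean of $\Phi(a)$ is $(E|_{V(0)})^{-1}[Q_2(\Psi_a,\Psi_a)]_0$, because $\NN$ propagates the constraint. In both cases \eqref{NLS} is local.}
\end{remark}

\begin{lemma}\label{app}
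Let $A\in C([0,T_0],H^\infty)$ solve \eqref{NLS} and let $M\in\mathbb N$. For small $\eps$ there is a profile
\[
\uap=\eps(A^\eps e^{i\theta}+\cc)+\eps^2U^\eps,
\]
each harmonic of which satisfies the constraint, with the following properties. The profile $U^\eps$ has fixed degree and bounded coefficients in $\XX$. The function $A^\eps$ takes values in $\KK(\beta)$, and $A^\eps-A=\OO(\eps^\sigma)$ in $\XX$. If $A$ is localized, then $[A^\eps]\to[A]$ as $\eps\to0$. Finally, for every $s$,
\[
\mathrm{Res}:=\partial_t\uap+iH(D)\uap-\NN(\uap)=\OO(\eps^M)\quad\text{in }L^\infty([0,T_0/\eps^2],H^s).
\]
\end{lemma}

\begin{proof}
We replace $\NN$ by a Taylor polynomial of high degree. For the ansatz $u=\eps(e^{i\theta}J(\eps D_X)a+\cc)+\eps^2U$ we put $g_n=\eps^{-2}[\NN(u)]_n$ and consider
\begin{align}
\partial_Ta+i\eps^{-2}\Omega(\eps D_X)a&=\eps^{-1}J(\eps D_X)^*g_1,\label{eqa}\\
(\eps^2\partial_T+ih_n(\eps D_X))[U]_n&=\Pi_n(\eps D_X)g_n.\label{eqU}
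\end{align}
Let $y_n=\GG_n(\eps D_X)g_n$. By (A2) and Lemma \ref{polar}, $y_n=[\Phi(a)]_n+\OO(\eps)$ in $\XX$, also for $n=0$. We extend $y_n$ smoothly to $T\in[-1,T_0]$ by a fixed continuous linear extension operator \cite{Se64}, such that it vanishes near $T=-1$. Then \eqref{eqU} is solved by
\begin{equation}\label{duh}
[U]_n=y_n-\int_{-1}^Te^{-i(T-T')h_n(\eps D_X)/\eps^2}\,\partial_Ty_n(T')\,dT' .
\end{equation}
The integral operator commutes with $\partial_T$. If $\GG_n$ is bounded, a partial integration shows that the integral is $\OO(\eps^2)$ in $\XX$.

For $n=0$, the same partial integration gains the factor $\min(1,\eps/|\Xi|)$ at the frequency $\Xi$ dual to $X$. The Fourier transforms of $y_0$ and of its $T$-derivatives are bounded, since $y_0$ consists of bounded multipliers applied to products of at least two functions in $\XX$. The norm of $\min(1,\eps/|\Xi|)$ in $L^2(|\Xi|\le1)$ is $\OO(\eps^{1/2})$, and $\OO(\eps)$ if $d\ge3$. Hence the integral is $\OO(\eps^\sigma)$ in all cases.

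The square of the leading term of $u$ does not contribute to $g_1$. Therefore \eqref{eqa} and \eqref{duh} take the form
\begin{equation}\label{fix}
\partial_Ta+i\Omega_2(D_X)a=\Gamma(a,U)+\eps\Gamma_\eps(a,U),\qquad U=\Phi(a)+\eps^\sigma\Phi_\eps(a,U),
\end{equation}
where $\Gamma_\eps$ and $\Phi_\eps$ are finite sums of real multilinear maps which are continuous on $\XX$ uniformly in $\eps$.

We start from $(a^0,U^0)=(A,\Phi(A))$. We define $(a^{j+1},U^{j+1})$ by \eqref{fix}, with $\Gamma_\eps$ and $\Phi_\eps$ evaluated at $(a^j,U^j)$ and with $a^{j+1}(0)=A(0)$. The maps $\Gamma$ and $\Phi$ are continuous polynomials on $H^r$ for $r>d/2$. So each step is a semilinear $\OO(\eps^\sigma)$-perturbation of \eqref{NLS}. By Gronwall's inequality and induction, the iterates exist on $[0,T_0]$ for small $\eps$, and
\[
(a^{j+1}-a^j,\,U^{j+1}-U^j)=\OO(\eps^{(j+1)\sigma})\quad\text{in }\XX .
\]
We stop at a large $j$. Then \eqref{eqa} and \eqref{duh} hold up to a high power of $\eps$. This remains true after replacing $[U^j]_n$ by $\Pi_n(\eps D_X)[U^j]_n$. Let $\uap$ be the resulting $u$. Its harmonics satisfy the constraint. The cutoff at $|\eta|=\eta_0$ changes a bounded family in $\XX$ by $\OO(\eps^\infty)$, so
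\[
\partial_t\uap+iH(D)\uap=\Pi(D)\NN(\uap)+\OO(\eps^M)\quad\text{in }H^s,
\]
now with the original $\NN$. Since $\Pi(D)\NN(\uap)=\NN(\uap)$, the residual estimate follows.

Finally, let $A^\eps$ solve $\partial_TA^\eps+i\Omega_2(D_X)A^\eps=\Gamma(A^\eps,U^j)$ with $A^\eps(0)=A(0)$. Then $A^\eps-a^j=\OO(\eps)$ in $\XX$, which gives the stated form of $\uap$. The right-hand side of this equation is $(A^\eps,\overline{A^\eps})$ multiplied by a matrix which is bounded in $\XX$. Commuting the equation with $X^\alpha\partial_X^{\alpha'}$ and using induction on $|\alpha|$, we see that $A^\eps$ stays bounded in the Schwartz space if $A$ is localized. Since $A^\eps\to A$ uniformly, we get $[A^\eps]\to[A]$.
\end{proof}

\section{The Error Estimates}\label{sec:err}

We take $\uap$ from Lemma \ref{app} with $M=m+4$, and in this section we write $A$ for $A^\eps$. Let $R=u-\uap$. By approximating $R(0)$ with Fourier cutoffs, we may assume that $R(0)\in H^\infty$. Suppose that
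\begin{equation}\label{boot}
\|R(t)\|_{H^s}\le\eps^2\qquad\text{for }0\le t\le t_*,
\end{equation}
where $t_*\le T_0/\eps^2$. We will improve this bound to $C\eps^m$.

First, we extend the problem to all times. For $T>T_0$ we replace the coefficients of $\uap$ by their values at $T_0$, multiplied by $(T_0+1-T)_+$. For $T<0$ we use their values at $T=0$. Let $\psi(t)\in[0,1]$ be a translate of a fixed smooth function, with $\psi=1$ for $t\le t_*$ and $\psi=0$ for $t\ge t_*+1$. We continue $R$ as the solution of
\begin{equation}\label{erreq}
\partial_tR+iH(D)R=\int_0^1\NN'(\uap+\lambda\psi R)R\,d\lambda-\mathbf 1_{t\le t_*}\mathrm{Res}.
\end{equation}
For $\psi>0$ the integral equals $(\NN(v)-\NN(\uap))/\psi$, where
\[
v=\uap+\psi R .
\]
Thus \eqref{erreq} is the true error equation for $t\le t_*$. For all $t$ it is a symmetrizable system with principal coefficients $G_j(v)$. It propagates the constraint, because its approximations by Fourier cutoffs do. The standard energy estimate gives existence up to $t_*+1$ and
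\begin{equation}\label{unit}
\|R(t)\|_{H^s}\lesssim\|R(t')\|_{H^s}+\eps^{m+4}\qquad\text{for }0\le t-t'\le2,\quad t'\geq0,\quad t\le t_*+1.
\end{equation}
After $t_*+1$ the equation is linear, and after $(T_0+1)/\eps^2$ it conserves the $H^s$-norm. For $t<0$ we set $v=\uap+R(0)$. Then, for all times,
\begin{equation}\label{v}
v=\eps(Ae^{i\theta}+\cc)+\OO(\eps^2),\qquad\nabla_{t,x}A=\OO(\eps).
\end{equation}
These bounds hold in $L^\infty$, the first one also after one derivative in $(t,x)$. If $s_0(d)$ is large, they also hold after as many further $x$-derivatives as the symbolic calculus below requires.

Let $1\le\gamma\le1/\eps$. Let $\chi_0(t)$ be smooth, with $\chi_0=0$ for $t\le0$ and $\chi_0=1$ for $t\ge1$. We set
\[
W=\chi_0e^{-\gamma\eps^2t}R,\qquad f=e^{-\gamma\eps^2t}(\chi_0'R-\chi_0\mathbf 1_{t\le t_*}\mathrm{Res}),\qquad\bW=(\partial_x^\alpha W)_{|\alpha|\le s},
\]
and
\[
\EE=\|\bW\|+\eps^{-3}\|f\|_{L^2(\R,H^s)}<\infty .
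\]
From now on, in equations for $W$ and its pieces, \emph{$\OO(\eps^j)$ denotes a function whose $L^2(\R^{1+d})$-norm is at most $C\eps^j\EE$}. All constants are independent of $\eps$, $\gamma$, $t_*$ and $R$. The constants $C_0$, $C_1$ and $\kappa$ are also independent of $A$ and of the parameters $\delta$ and $K$ introduced below.

With $L=\partial_t+\gamma\eps^2+iH(D)$ we obtain from \eqref{erreq}
\begin{equation}\label{low}
LW=\eps e^{i\theta}b_+(A,D)W+\eps e^{-i\theta}b_-(\bar A,D)W+\OO(\eps^2).
\end{equation}
Differentiating \eqref{erreq} and using Moser's inequalities, we also obtain
\begin{equation}\label{high}
\big(\partial_t+\gamma\eps^2+iG(v,D)+E\big)\bW=\eps\big(e^{i\theta}B(A)+\cc\big)\bW+\OO(\eps^2).
\end{equation}
Here $G$ and $E$ act on each $\partial_x^\alpha W$ separately, and $B(A)$ is a matrix which depends linearly on $A$.

We compactify the frequency space $\R^{1+d}$ by a sphere at infinity, whose points have truncated cones as neighborhoods. We call a point of this compact space \emph{controlled} if it has a neighborhood $\mathcal U$, independent of $\eps$, $\gamma$, $t_*$ and $R$, with
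\[
\|\mathbf 1_{\mathcal U}(\bD)\bW\|\lesssim\gamma^{-1/2}\EE .
\]
We will show that every point is controlled. At finite points it suffices to estimate $W$.

Given $\zeta_0\in\R^{1+d}$, we put $\zeta_n=\zeta_0+n\beta$ and $W_n=\varphi(\bD-\zeta_n)W$. Here $\varphi$ is a smooth, real, even cutoff which equals $1$ near $0$ and is supported in a ball of small radius $\delta$. By \eqref{CM} and \eqref{low},
\begin{equation}\label{lattice}
LW_n=\eps e^{i\theta}b_+(A,D)W_{n-1}+\eps e^{-i\theta}b_-(\bar A,D)W_{n+1}+\OO(\eps^2).
\end{equation}

\begin{lemma}\label{ell}
{\bf a)} Let $p$ be bounded and supported in a compact set disjoint from $\Char$. Then $p(\bD)W=\OO(\eps)$.

{\bf b)} Let $p$ be bounded and supported in $\{|\zeta|\ge\Lambda\}$ and in a closed cone on which $\det(\tau-G(\xi))\ne0$ for $\zeta\neq0$. If $\Lambda$ is large, depending on the cone, then $p(\bD)\bW=\OO(\eps)$.

{\bf c)} Every point $\zeta_0$ with $\zeta_0\pm\beta\notin\Char$ is controlled.
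\end{lemma}

\begin{proof}
The symbol $L(\zeta)=\gamma\eps^2-i(\tau-H(\xi))$ satisfies
\[
|L(\zeta)w|^2=\gamma^2\eps^4|w|^2+|(\tau-H(\xi))w|^2 .
\]
Since $LW=\OO(\eps)$ and $\widehat W(\zeta)\in V(\xi)$, we obtain a). By \eqref{high}, $L\bW=\sum_j\partial_j\OO(\eps)+\OO(\eps)$, and so
\begin{equation}\label{minus1}
(1+|\bD|)^{-1}(i\partial_t-H(D))\bW=\OO(\eps).
\end{equation}
This gives b). In c) we have $W_{\pm1}=\OO(\eps)$ for small $\delta$. Hence $LW_0=\OO(\eps^2)$ and $\|W_0\|\lesssim\EE/\gamma$.
\end{proof}

For a unit vector $\nu$ and $K\ge1$ we define the weights
\[
g=\exp\Big(-K\int_{-\infty}^{\nu\cdot X}\frac{dy}{1+y^2}\Big),\qquad\rho^2=\frac{g}{1+(\nu\cdot X)^2}.
\]
They satisfy $e^{-4K}\le g\le1$, $|\nabla_{t,x}\rho|\lesssim\eps$, and
\begin{equation}\label{weight}
|A|\,g\le[A]\rho^2,\qquad-\partial_tg-\sum_jG_j(0)\partial_jg=\eps K\rho^2\,(G(\nu)-c\cdot\nu).
\end{equation}

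\begin{lemma}\label{res}
Let $\zeta_0,\dots,\zeta_r$ be a transversal resonance and let $A$ be localized. If the resonance is escaping or stable, its members are controlled. The same is true if $[A]$ is below a positive constant depending only on the system and the resonance, and in this case the neighborhoods do not depend on $A$.
\end{lemma}

\begin{proof}
For small $\delta$, $W_{-1}$ and $W_{r+1}$ are $\OO(\eps)$. Let $P_n$ be the orthogonal projection onto $\KK(\zeta_n)$. There are matrices $\Theta,\Theta'$ with
\[
1-P_n=\Theta(\tau_n-H(\xi_n))+\Theta'\mathsf C(\xi_n).
\]
Since $LW_n=\OO(\eps)$ and $\mathsf C(D)W_n=0$, it follows that $(1-P_n)W_n=p(\bD)W_n+\OO(\eps)$, where $p\in C_c^\infty$ and $|p|\le C_0\delta$. The function $(D-\xi_n)W_n$ has the same form. Commuting $p(\bD)$ with $\rho$ yields
\begin{equation}\label{pol}
\|\rho(1-P_n)W_n\|+\|\rho(D-\xi_n)W_n\|\le C_0\delta\|\rho W_n\|+C\eps\EE .
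\end{equation}
Choose $\nu$ and signs $\iota_n$ such that $\iota_nq_\nu$ is positive definite on $\KK(\zeta_n)$. For small $\delta$, \eqref{pol} gives a $\kappa>0$ with
\begin{equation}\label{pos}
\iota_n\int\rho^2q_\nu(W_n)\,dx\,dt\ge\kappa\|\rho W_n\|^2-C\eps^2\EE^2 .
\end{equation}

Let $g_n=\mu_n+\iota_ng$ with constants $\mu_n\ge0$. We take twice the real part of the scalar product of \eqref{lattice} with $g_nW_n$ and sum over $0\le n\le r$. With $Y=\sum_n\|\rho W_n\|^2$, \eqref{weight}--\eqref{pos} give
\begin{equation}\label{key}
2\gamma\eps^2\sum_n\langle g_nW_n,W_n\rangle+\eps\kappa KY\le C_1\eps[A]\big(1+\vartheta e^{4K}\max_n\mu_n\big)Y+C\eps^2\EE^2
\end{equation}
with $\vartheta=1$. The term containing $\vartheta$ comes from the coupling terms tested with $\mu_nW_n$, where we use $|A|\le e^{4K}[A]\rho^2$.

If the $\mu_n$ satisfy \eqref{stable}, then \eqref{key} holds with $\vartheta=\delta$. Indeed, by \eqref{pol} we may replace $W_n$ by $P_nW_n$ and $DW_n$ by $\xi_nP_nW_n$ in those terms at this cost. What remains cancels pointwise by \eqref{stable}.

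Now we choose the parameters so that the multiple of $Y$ on the right-hand side of \eqref{key} is absorbed.
\begin{itemize}
\item If the resonance is escaping, we take $\iota_n=1$, $\mu_n=0$ and $K$ large.
\item If it is stable, we scale the $\mu_n$ from \eqref{stable} so that $\mu_n\ge2$. We take $K$ large and then $\delta$ small.
\item If $[A]$ is small, we take $\mu_n=2$ and $K=1$.
\end{itemize}
In each case $g_n\ge e^{-4K}$. Hence $\gamma\sum_n\|W_n\|^2\lesssim\EE^2$.
\end{proof}

The carrier wave does not leave the packet. Its interaction with the mean flow needs a different argument.

\begin{lemma}\label{mean}
The points $0$ and $\pm\beta$ are controlled.
\end{lemma}

\begin{proof}
We take $\zeta_0=0$ and $\delta$ small, and extend $P$ and $\Omega$ to smooth, compactly supported symbols, with $\Omega$ real. By (A1) and the proof of Lemma \ref{ell} a), $W_{\pm2}$ and $(1-P(D))W_1$ are $\OO(\eps)$. Moreover, $W_{-1}=\overline{W_1}$. Let $Y_+=e^{-i\theta}P(D)W_1$, $Y_-=\overline{Y_+}$, and
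\[
\ell_\pm(\zeta)=\gamma\eps^2-i\big(\tau-c\cdot\xi\mp\Omega(\pm\xi)\big).
\]
Then \eqref{lattice} gives
\begin{equation}\label{Y}
\ell_+(\bD)Y_+=\eps P(k_0+D)\,b_+(A,D)W_0+\OO(\eps^2).
\end{equation}
In particular, $\ell_\pm(\bD)Y_\pm=\OO(\eps)$.

\emph{Step 1: the mean flow.} We expand $\widehat W_0(\zeta)$ in orthonormal eigenvectors $e$ of $H(\xi)|_{V(\xi)}$. The components whose eigenvalues are bounded away from zero are $\OO(\eps)$. For an eigenvalue $\lambda$ with $|\lambda|\lesssim|\xi|$, we put $\ell_0=\gamma\eps^2-i(\tau-\lambda)$. By (A2), the $\pi$-component of the integral in \eqref{erreq} is a divergence. By \eqref{small}, the other component gains a factor $|\xi|$ when tested with $e$. Expanding both as in \eqref{lattice}, we get
\begin{equation}\label{W0}
|\ell_0|\,|\langle\widehat W_0,e\rangle|\lesssim|\xi|\big(|\widehat J_+|+|\widehat J_-|+|\widehat J_0|\big)+|\widehat f\,|.
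\end{equation}
Here $J_0=\OO(\eps^2)$ and $J_-=\overline{J_+}$, and $J_+$ lists the products of a component of $\eps\bar A$ with a component of $Y_+$ or $\nabla Y_+$. Thus $J_\pm=\OO(\eps)$. By \eqref{CM} and $\ell_\pm(\bD)Y_\pm=\OO(\eps)$, we also have $\ell_\pm(\bD)J_\pm=\OO(\eps^2)$.

Since $|\Omega(\xi)|\lesssim|\xi|^2$, the subsonic condition gives, for small $\delta$,
\begin{equation}\label{sub}
|\xi|\lesssim|\ell_0|+|\ell_\pm|\le\frac{2|\ell_0|\,|\ell_\pm|}{\gamma\eps^2}.
\end{equation}
We use this for the terms $J_\pm$ in \eqref{W0}, and $|\ell_0|\ge\gamma\eps^2$ for the other terms. The result is $\|W_0\|\lesssim\EE/\gamma$.

\emph{Step 2: the carrier.} Let $W'$ be the part of $W_0$ which belongs to the small eigenvalues and to the region $|\ell_+|\ge\kappa'|\xi|$, with $\kappa'>0$ small. Outside this region $|\ell_0|\gtrsim|\xi|$. Hence \eqref{W0} and $f=\OO(\eps^3)$ imply $W_0-W'=\OO(\eps)$. For $Z=\ell_+(\bD)^{-1}W'$ we obtain from \eqref{W0} and \eqref{sub}
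\[
\|Z\|\lesssim\frac{\eps\EE}{\gamma\eps^2}+\frac{\|f\|}{\gamma^2\eps^4}\lesssim\frac{\EE}{\gamma\eps},\qquad\|\nabla Z\|\lesssim\|W_0\|\lesssim\EE .
\]
We have $(\partial_t+c\cdot\nabla)A=\eps^2\partial_TA$ and $|\Omega(\xi+\eta)-\Omega(\xi)|\lesssim|\xi||\eta|+|\eta|^2$. Since $\widehat Z$ has bounded support, Young's inequality yields
\[
\|[\ell_+(\bD),b_+(A,D)]Z\|\lesssim\eps\|\nabla Z\|+\eps^2\|Z\|\lesssim\eps\EE .
\]
Consequently, \eqref{Y} becomes
\[
\ell_+(\bD)\big(Y_+-\eps P(k_0+D)b_+(A,D)Z\big)=\OO(\eps^2),
\]
and $\|Y_+\|\lesssim\eps\|Z\|+\EE/\gamma\lesssim\EE/\gamma$.
\end{proof}

It remains to treat infinite frequencies, where the quasilinear terms matter.

\begin{lemma}\label{inf1}
If {\rm(A3)} holds and $A$ is localized, then all points at infinity are controlled. The neighborhoods do not depend on $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{ell} b), we need only consider unit vectors $\zeta_*=(\tau_*,\xi_*)$ which are characteristic, that is, $\det(\tau_*-G(\xi_*))=0$. By (A1), $\beta$ is not characteristic in this sense. So $\zeta_*$ and $\beta$ are independent, and the line $\zeta_*+\R\beta$ contains only finitely many characteristic vectors.

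We use linear coordinates $\zeta=y_0\zeta_*+y_1\beta+y'$, where $y'$ lies in a complement of the span of $\zeta_*$ and $\beta$. For small $\delta$ there is a $\delta'\in(0,\delta)$ such that the cone
\begin{equation}\label{cone}
\delta y_0/4\le|y_1|\le2\delta y_0,\qquad|y'|\le\delta'y_0
\end{equation}
contains no nonzero characteristic vector. Let $\phi$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. We define $\chi\in S^0$ by
\[
\chi(\zeta)=\chi_0\Big(\frac{y_0}\Lambda-1\Big)\,\phi\Big(\frac{y_1}{\delta y_0}\Big)\,\phi\Big(\frac{|y'|}{\delta'y_0}\Big),
\]
with $\Lambda\ge4/\delta$ large. A shift by $\pm\beta$ changes only $y_1$. Hence the differences $\chi(\zeta\pm\beta)-\chi(\zeta)$ lie in $S^{-1}$ and are supported in the cone \eqref{cone}. By Lemma \ref{ell} b),
\[
\big(\chi(\bD\pm\beta)-\chi(\bD)\big)\partial_x^\alpha\bW=\OO(\eps)\qquad\text{for }|\alpha|\le1 .
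\]
Together with \eqref{CM} this gives, for each component $a$ of $A$ or $\bar A$ and $|\alpha|\le1$,
\begin{align*}
[\chi(\bD),\eps e^{\pm i\theta}a]\,\partial_x^\alpha\bW
&=\eps e^{\pm i\theta}\Big([\chi(\bD\pm\beta),a]+a\big(\chi(\bD\pm\beta)-\chi(\bD)\big)\Big)\partial_x^\alpha\bW\\
&=\OO(\eps^2).
\end{align*}
By \eqref{v}, the rest of $G_j(v)-G_j(0)$ has Lipschitz norm $\lesssim\eps^2$, so \eqref{CM} applies to it directly. We conclude that $W_*=\chi(\bD)\bW$ again satisfies \eqref{high}.

Let $P_*$ be the orthogonal projection onto $\ker(\tau_*-G(\xi_*))$. On the support of $\chi$, the matrix $(\tau-H(\xi))/y_0$ differs from $\tau_*-G(\xi_*)$ by at most $C_0\delta$. By \eqref{minus1}, we therefore have $(1-P_*)W_*=p(\bD)W_*+\OO(\eps)$ with $p\in S^0$ and $|p|\le C_0\delta$. We take $\nu$ from (A3). As in the proof of \eqref{pos}, we get for small $\delta$
\[
\int\rho^2q_\nu(W_*)\,dx\,dt\ge\kappa\|\rho W_*\|^2-C\eps^2\EE^2 .
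\]
Now we take the scalar product of the equation for $W_*$ with $gS(v)W_*$ and integrate by parts. The matrices $S(v)G_j(v)$ are symmetric, $E$ is skew-symmetric, and $|v|+|\nabla_{t,x}v|\le C_1\eps|A|+C\eps^2$. Using \eqref{weight}, we find
\[
2\gamma\eps^2\langle gS(v)W_*,W_*\rangle+\eps\kappa K\|\rho W_*\|^2\le C_1\eps[A]\,\|\rho W_*\|^2+C\eps^2\EE^2 .
\]
For large $K$ this yields $\gamma\|W_*\|^2\lesssim\EE^2$.
\end{proof}

\begin{lemma}\label{inf2}
In case {\rm a)} of Theorem \ref{main}, all points at infinity are controlled.
\end{lemma}

\begin{proof}
The two points with $\xi_*=0$ are covered by Lemma \ref{ell} b). So it suffices to estimate $\chi(D)\bW$ for $\chi(\xi)=\chi_0(|\xi|/\Lambda-1)$ and large $\Lambda$. In this proof, scalar products are taken in $L^2(\R^d)$. Let
\[
e(t)=\langle S(v)\chi(D)\bW,\chi(D)\bW\rangle .
\]
We commute $\chi(D)$ with \eqref{high}, integrate by parts and insert \eqref{v}. The terms of order $\eps$ are then given by operators of order zero with a factor $e^{i\theta}A$ or $e^{-i\theta}\bar A$. Passing to adjoints in the latter, we get
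\begin{equation}\label{e}
(\partial_t+2\gamma\eps^2)e=2\eps\re\langle e^{i\theta}Z(A,D)\bW,\bW\rangle+r_1,\qquad\|r_1\|_{L^1(\R)}\lesssim\eps^2\EE^2 .
\end{equation}
Here $Z(a,\xi)\in S^0$ is linear in $a$ and vanishes for $|\xi|\le\Lambda-2|k_0|$.

Consider the linear map on matrices
\[
\mathcal T(\xi)M=H(\xi+k_0)M-MH(\xi)-\omega_0M=[G(\xi),M]+\mathcal T(0)M .
\]
By \eqref{nrinf}, it has a uniformly bounded inverse for large $|\xi|$. Let $\lambda_j(u,\xi)$ and $P_j(u,\xi)$ be the eigenvalues and spectral projections of $G(u,\xi)$. They are smooth and homogeneous in $\xi\neq0$. We split
\[
M=M^d+M^o,\qquad M^d=\sum_jP_j(0,\xi)MP_j(0,\xi).
\]
In this splitting, the $oo$-block of $\mathcal T$ is elliptic of order one, and the other three blocks have order zero. The Schur complement of the $oo$-block lies in $S^0$. Its inverse is the $dd$-block of $\mathcal T^{-1}$, so it is bounded and hence also lies in $S^0$. Therefore $M=i\mathcal T^{-1}Z(A,\xi)$ satisfies $M^d\in S^0$ and $M^o\in S^{-1}$.

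We adapt $M$ to the perturbed principal part by setting
\[
U=\sum_jP_j(0,\xi)P_j(v,\xi),\qquad\mathfrak m=e^{i\theta}(U^*M^dU+M^o).
\]
We have $UG(v,\xi)=\big(\sum_j\lambda_j(v,\xi)P_j(0,\xi)\big)U$. The matrix in parentheses is Hermitian and commutes with $M^d$. Hence
\begin{equation}\label{sym}
G(v,\xi)^*\,U^*M^dU=U^*M^dU\,G(v,\xi).
\end{equation}
Let $\mathcal M=\mathfrak m(t,x,D)$ and $\mathcal A=iG(v,D)+E$. We claim that, up to operators of norm $\lesssim\eps$ on $L^2(\R^d)$,
\begin{equation}\label{hom}
\partial_t\mathcal M-\mathcal A^*\mathcal M-\mathcal M\mathcal A=e^{i\theta}(i\mathcal TM)(t,x,D)=-e^{i\theta}Z(A,D).
\end{equation}
If $v$ is replaced by $0$ in $U$ and $\mathcal A$, this follows from $|\nabla_{t,x}A|\lesssim\eps$. The remaining terms have order at most one and symbol seminorms $\lesssim\eps$. Their symbol of order one vanishes by \eqref{sym} and $M^o\in S^{-1}$. This proves the claim.

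By \eqref{high}, \eqref{e} and \eqref{hom}, the modified energy $\tilde e=e+2\eps\re\langle\mathcal M\bW,\bW\rangle$ satisfies
\[
\|(\partial_t+2\gamma\eps^2)\tilde e\|_{L^1(\R)}\lesssim\eps^2\EE^2 .
\]
Integration over $t\in\R$ gives $\gamma\|\chi(D)\bW\|^2\lesssim(1+\gamma\eps)\EE^2\lesssim\EE^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{ell}--\ref{inf2}, every point is controlled, and finitely many of the neighborhoods cover the compactified frequency space. In case c), this cover is chosen independently of $A$, and $\delta_0$ is the smallest of the finitely many constants from Lemma \ref{res} which occur. Hence
\[
\|\bW\|\le C\gamma^{-1/2}\big(\|\bW\|+\eps^{-3}\|f\|_{L^2(\R,H^s)}\big).
\]
We fix $\gamma\geq1$ with $C\gamma^{-1/2}\le1/2$ and take $\eps\le1/\gamma$. By \eqref{unit} and Lemma \ref{app}, $\|f\|_{L^2(\R,H^s)}\lesssim\eps^{m+3}$. Thus $\|\bW\|\lesssim\eps^m$.

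For $t\le2$ we use \eqref{unit} with $t'=0$, and for $t\ge2$ we average \eqref{unit} over $t'\in[t-1,t]$. This gives
\[
\|R(t)\|_{H^s}\le Ce^{\gamma T_0}\eps^m\qquad\text{for }0\le t\le t_* .
\]
Since $m\ge3$, this improves \eqref{boot} for small $\eps$. By continuation, the solution exists and satisfies this bound on $[0,T_0/\eps^2]$. Estimate \eqref{est} follows from Lemma \ref{app}.
\end{proof}

\section{The Counterexample}\label{sec:counter}

In the following system the packet splits a double characteristic speed which equals its group velocity. The polarization of very short waves then rotates with the carrier wave, and a term which would otherwise oscillate acts with a fixed sign. Let $k_0=1/10$, $\kappa=1/100$, and consider, for $u=(p,q_1,q_2,w)\in\C^4=\R^8$,
\begin{equation}\label{ex}
\begin{aligned}
\partial_tp+ip+i\kappa q_1&=i|p|^2p,\\
\partial_tq_1+(\partial_x-ik_0)q_2+\tfrac72iq_1+i\kappa p&=0,\\
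\partial_tq_2+(\partial_x-ik_0)q_1-\tfrac72iq_2&=0,\\
\partial_tw+\tfrac14iw+p\,(\partial_x+\tfrac12ik_0-1)\bar w&=0.
\end{aligned}
\end{equation}
The real linear map $w\mapsto p\bar w$ is symmetric. Hence \eqref{ex} has the form \eqref{sys} with $S=I$.

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: the hypotheses.} The first three equations have the dispersion relation
\[
(\tau-1)\big(\tau^2-\tfrac{49}4-(\xi-k_0)^2\big)=\kappa^2(\tau+\tfrac72).
\]
Let $\omega(\xi)$ be its simple root near $1$. Implicit differentiation gives $c=\omega'(k_0)=0$ and $\omega''(k_0)\ne0$. The eight eigenvalues of $H(\xi)$ for the real system lie within $\kappa$ of
\[
\pm1,\qquad\pm\tfrac14,\qquad\pm\sqrt{\tfrac{49}4+(\xi-k_0)^2},\qquad\pm\sqrt{\tfrac{49}4+(\xi+k_0)^2}.
\]
From this list we read off (A1) and $\KK(0)=\{0\}$, and we see that the infimum in \eqref{kal} is at least $\frac14-3\kappa$.

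We apply Theorem \ref{main} a) to the first three equations, with a large Sobolev index, and set $w=0$. This gives a solution $u$ satisfying \eqref{est}, with
\[
p=\eps a(X,T)e^{i\theta}+\OO(\eps^2)
\]
in $L^\infty$, together with any fixed number of derivatives. Here $a$ is a nonzero multiple of the scalar amplitude. The solution $\tilde u$ will have the same components $p,q_1,q_2$, so it remains to find a growing solution of the linear equation for $w$.

\emph{Step 2: a short wave.} For compactly supported data we put $w=e^xz$. Then
\begin{equation}\label{z}
\partial_tz+\tfrac14iz+p(\partial_x+\tfrac12ik_0)\bar z=0,\qquad\partial_t\|z\|_{L^2}^2=\re\int(\partial_xp-ik_0p)\bar z^2\,dx .
\end{equation}
Since $|\partial_xp-ik_0p|\lesssim\eps^2$, the solution operator of \eqref{z} is uniformly bounded on $L^2(\R)$ for $t\le T_0/\eps^2$.

In the region $0\le t\le\eps^{-3/2}$, $|x|\le\eps^{-3/4}$, the amplitude $a$ is close to $a(0,0)\ne0$. There we can write $p=\varrho e^{i\phi}$ with $\varrho\approx\eps$. The derivatives of $\varrho$ are $\OO(\eps^2)$, and those of $\phi-\theta$ are $\OO(\eps)$. Let $z=e^{i\phi/2}(y_1+iy_2)$ with real $y_1,y_2$, and let $\Delta=\frac14+\frac12\partial_t\phi$. Up to terms bounded by $C\eps^2|z|$, equation \eqref{z} becomes
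\[
(\partial_t+\varrho\partial_x)y_1=\Delta y_2,\qquad(\partial_t-\varrho\partial_x)y_2=-\Delta y_1 .
\]
Let $\varphi$ solve $(\partial_t+\varrho\partial_x)\varphi=0$ with $\varphi(0,x)=x$. On $I_t=\{x:|\varphi(t,x)|\le1\}$ we have $\partial_x\varphi\approx1$, and the second derivatives of $\varphi$ are bounded. The interval $I_t$ stays in our region and has length $\approx1$. It lies in $\{x\ge c_1\eps t-1\}$ for some $c_1>0$.

Let $h(x)=\eps^3h_0(x)\sin(x/\eps^3)$ with a real $0\ne h_0\in C_c^\infty(-1,1)$, and set
\[
y_1=h'(\varphi),\qquad y_2=\frac{\Delta\,h(\varphi)}{2\varrho\,\partial_x\varphi}.
\]
Then $y_2=\OO(\eps^2)$ and $(\partial_t-\varrho\partial_x)h(\varphi)=-2\varrho\,\partial_x\varphi\,h'(\varphi)$. Hence $e^{i\phi/2}(y_1+iy_2)$ solves \eqref{z} up to $\OO(\eps^2)$ in $L^2(\R)$. The exact solution with $z(0)=e^{i\phi/2}h'$ therefore stays within $\OO(\eps^{1/2})$ of it for $t\le\eps^{-3/2}$. Consequently, $\|z(t)\|_{L^2(I_t)}\gtrsim1$, and
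\[
\|w(t)\|_{L^\infty}\gtrsim e^{c_1\eps t},\qquad\|w(0)\|_{H^s}\lesssim\eps^{-3s}.
\]
We multiply $w$ by $\eps^{m+3s+1}$ and take $t_\eps=(m+3s+2)|\log\eps|/(c_1\eps)$.
\end{proof}

\section{The Applications}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{corEM}]
In the variables $(c_s\mathsf n,\mathsf v,\mathsf E,\mathsf B)$, system \eqref{EM} has the form \eqref{sys} with a diagonal symmetrizer, and it propagates the constraints. The space $V(\xi)$ is smoothly parametrized by $(\mathsf v,\mathsf E)$. The set $\Char$ consists of the light waves $\tau^2=1+|\xi|^2$ and the plasma waves $\tau^2=1+c_s^2|\xi|^2$. We count the two points with $\xi=0$ as plasma waves. The eigenvalues of $G(\xi)$ are $0$, $\pm c_s|\xi|$ and $\pm|\xi|$. Since $c_s<|c|<1$, assumptions (A1)--(A3) hold, with $\KK(0)=\{0\}$.

On each $\KK(\zeta)$ we have $q_\nu(w)=\nu\cdot(c_\zeta-c)|w|^2$, where $c_\zeta$ is the group velocity. At $\xi=0$ this holds with $c_\zeta=0$, because $\mathsf n=\mathsf B=0$ there. Only $\zeta=\pm\beta$ has $c_\zeta=c$. So every resonance is transversal, and Theorem \ref{main} c) applies.

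\emph{A resonance whose frequencies $\tau_n$ all have the same sign is stable.} Under the constraints, \eqref{EM} is the canonical system $\partial_t\mathsf v=-\delta\mathcal H/\delta\mathsf E$, $\partial_t\mathsf E=\delta\mathcal H/\delta\mathsf v$, with
\[
\mathcal H=\int\Big(\tfrac12(1+\mathsf n)|\mathsf v|^2+\int_0^{\mathsf n}(h-h(0))+\tfrac12|\mathsf E|^2+\tfrac12|\curl\mathsf v|^2\Big)dx,\qquad\mathsf n=-\dv\mathsf E .
\]
Hence its linearizations are skew with respect to the integral of the Hermitian form $j(w,w')=i(\mathsf v\cdot\overline{\mathsf E'}-\mathsf E\cdot\overline{\mathsf v'})$. For the symbols of the quadratic terms this means
\[
j(b_+(a,\xi)w,w')+j(w,b_-(\bar a,\xi+k_0)w')=0,\qquad w\in V(\xi),\quad w'\in V(\xi+k_0).
\]
The quadratic part of $\mathcal H$ is half the squared $L^2$-norm, so $j(H(\xi)w,w')=\langle w,w'\rangle$ on $V(\xi)$. Thus $j(w,w')=\langle w,w'\rangle/\tau$ if one of the two vectors lies in $\KK(\tau,\xi)$. We obtain \eqref{stable} with $\mu_n=1/|\tau_n|$.

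Since $|\tau|\ge1$ on $\Char$, a change of sign requires $\omega_0\ge2$. This settles the case $\omega_0<2$.

\emph{If $(1-7c_s)\omega_0>2$, a resonance with $\tau_n<0<\tau_{n+1}$ is escaping.} All plasma waves, and all light waves with $|\tau|<\omega_0$, have $|c_\zeta|<|c|$. If all members are of these types, we can take $\nu=-c$. Suppose that some member is a light wave with $|\tau|\ge\omega_0$. By the symmetry $\zeta\mapsto-\zeta$, we may assume that it is $\zeta_{n+l}$ with $l\ge2$.

If $\zeta$ and $\zeta+r\beta$ are light waves, then $\tau\omega_0-\xi\cdot k_0=-r/2$. On the other hand, $|\tau\omega_0-\xi\cdot k_0|>1$ for every light wave $\zeta\ne\pm\beta$. So two light waves in a resonance are at least three steps apart. Two plasma waves with frequencies of the same sign are never neighbors, since $c_s|k_0|<\omega_0$. These two rules force $\zeta_n$ and $\zeta_{n+1}$ to be plasma waves and $\zeta_{n+2}$ to be a light wave. Then $|\xi_{n+2}|<\tau_{n+2}<2\omega_0$, so $|\xi_{n+1}|<3\omega_0$ and $|\xi_n|<4\omega_0$. Hence
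\[
\omega_0=|\tau_n|+|\tau_{n+1}|\le2+7c_s\omega_0,
\]
which is a contradiction. Thus Theorem \ref{main} b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corML}]
Let $y=\mathsf D-\mathsf P$. In the variables
\[
u=(y,\mathsf B,\alpha^{-1/2}\mathsf P,\alpha^{-1/2}\partial_t\mathsf P),
\]
system \eqref{ML} has the form \eqref{sys} with $S=\mathrm{diag}(\mathcal W''(y),I,I,I)$ and
\[
\NN(u)=\big(0,\,-\curl(\nabla\mathcal W(y)-y),\,0,\,\alpha^{1/2}(\nabla\mathcal W(y)-y)\big).
\]
The constraints are propagated, and $\Pi$ is smooth and homogeneous of degree zero. Since $\KK(0)=\{(y,\mathsf B,\alpha^{1/2}y,0)\}$, the term $\pi\NN(u)$ is a divergence.

With $r=|\xi|$, the branches of $\Char$ are $\pm\sqrt{1+\alpha}$, $\pm\omega_+(r)$ and $\pm\omega_-(r)$, where
\[
\omega_\pm(r)=\tfrac12\Big(\sqrt{(r+1)^2+\alpha}\pm\sqrt{(r-1)^2+\alpha}\Big).
\]
They are distinct for $r>0$. We have $\omega_+''>0$, and $\omega_+'$ increases from $0$ to $1$. The derivative $\omega_-'$ decreases strictly from $(1+\alpha)^{-1/2}$ to $0$. Moreover, $\omega_-(r)<r<\omega_+(r)$, and the eigenvalues of $G(\xi)$ are $0$ and $\pm|\xi|$. For $\omega_0=\omega_-(|k_0|)$ these facts give (A2) and (A3). They also give (A1), unless $n\omega_0=\sqrt{1+\alpha}$ for some $n$. This excludes a discrete set of values of $|k_0|$.

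At $\zeta=(\pm\sqrt{1+\alpha},0)$ we have $\mathsf B=0$ on $\KK(\zeta)$, so $q_\nu(w)=-c\cdot\nu|w|^2$ there. Apart from $\pm\beta$, the only waves with group velocity $c$ are $\pm\zeta_*$, where $\zeta_*=(\omega_+(r_*),r_*k_0/|k_0|)$ and $\omega_+'(r_*)=|c|$. Thus all resonances are transversal unless $\zeta_*+\beta$ or $\zeta_*-\beta$ lies in $\Char$. Each of these two conditions is a real analytic equation for $|k_0|\in(0,\infty)$.

As $k_0\to0$, $r_*$ has a positive limit, so only the branch $\omega_+$ is close to $\zeta_*\pm\beta$. Since $\omega_0=|c||k_0|+\OO(|k_0|^3)$,
\[
\omega_+(r_*\pm|k_0|)-\omega_+(r_*)\mp\omega_0=\tfrac12\omega_+''(r_*)|k_0|^2+\OO(|k_0|^3)\ne0
\]
for small $k_0$. Hence both equations have discrete sets of solutions. Outside these sets, Theorem \ref{main} c) applies.
\end{proof}

\end{document}
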